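\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Landau's phonon law with backflow:\\
a rigorous bound for dense and dilute Bose fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liquid helium and dilute Bose gases are both expected to behave, at low temperature, as an ideal gas of phonons. Starting from the many-body Schr\"odinger equation, we prove that the free energy of this phonon gas is an upper bound for the exact one as $T\to0$ at fixed density. The bound has Landau's numerical coefficient, and its sound velocity is relaxed by backflow correlations of arbitrary order and range. No small coupling, diluteness or condensation is assumed, and the Lennard-Jones interaction is included. The opposite inequality remains open.
\end{abstract}

\maketitle

\section{Introduction}

Helium droplets and trapped condensates differ in density by many orders of magnitude, yet their low-energy physics is described in the same words. In comparing the two systems, Dalfovo and Stringari \cite{ds} single out phonons as one of their main common features. For the gas, phonons follow from the Gross-Pitaevskii equation. For the liquid that theory fails, and one relies on experiments, approximate many-body calculations or fitted density functionals. Ref.~\cite{ds} asks whether one scheme can cover both cases.

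The phonon picture is, above all, a statement about the number of many-body states. Counts of this kind enter, for instance, the evaporative cooling of droplets \cite{brink}. In the bulk the count is expressed by Landau's law for the free energy \cite{landau},
\begin{equation}
F\simeq E_0-\frac{\pi^2}{90}\,\frac{(k_BT)^4}{(\hbar c)^3}\,L^3 ,
\label{eq:landau}
\end{equation}
where $E_0$ is the ground state energy, $L^3$ the volume and $c$ the sound velocity.

The rigorous results closest to Eq.~(\ref{eq:landau}) are of two kinds. At any density, Feynman's variational argument \cite{feynman}, its improvement by backflow \cite{fc}, and sum rules \cite{wagner,boronat} bound the lowest energy at each momentum. They provide one state per wave vector, whereas Eq.~(\ref{eq:landau}) requires a number of states exponential in the volume. At low density $n$, the free energy is known together with Bogoliubov's thermal term \cite{hhnst,hhst}. The error there is small compared with the Lee-Huang-Yang energy, but it does not vanish with $T$. At fixed density it therefore exceeds the $T^4$ term as $T\to0$.

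Here we prove that the right-hand side of Eq.~(\ref{eq:landau}) is an asymptotic upper bound for $F$, in dense and dilute systems alike. Since $c$ enters with the third power, it matters which velocity is used. Sum rules naturally give the velocity of a compression in which the atoms have no time to rearrange, and this is too large for a liquid with a steep repulsive core. Our bound allows local rearrangements of any complexity.

We first define the sound velocity and state the result. We then compare this velocity with those familiar from dilute gases and from helium. The proof follows, going from the ground state to its deformations, the collective excitations, their entropy, and finally the choice of temperature.

\section{Backflow and sound velocity}
\label{sec:result}

We set $\hbar=m=k_B=1$ and consider $N=nL^3$ bosons in a periodic cube, with
\begin{equation}
H=-\frac12\sum_i\nabla_i^2+\sum_{i<j}w(r_{ij}),\qquad
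F=-T\ln {\rm Tr}\,e^{-H/T}.
\end{equation}
Pair sums include the periodic images. The potential is of class $C^3$ for $r>0$, and $w\le0$ beyond some distance $r_0$. Put
\begin{equation}
\bar w(r)=\sup_{r/2\le s\le 2r}\ \sum_{k=0}^3 s^k|w^{(k)}(s)| .
\end{equation}
We assume that $\bar w=O(r^{-5})$ at infinity and that $w-\gamma(1+r)\bar w$ is stable for some $\gamma>0$. Stable means that its sum over the pairs of any $N$ points is at least $-CN$. By the usual criteria \cite{ruelle}, this holds for the Lennard-Jones potential of any strength, and for every smooth $w\ge0$ of finite range with $w(0)>0$.

The ground state $\psi$ is unique, positive and translation invariant. Brackets denote averages in $\psi$. Since $E_0\le CN$, stability gives
\begin{equation}
\int|\nabla\psi|^2+\Big\langle\sum_{i<j}(1+r_{ij})\,\bar w(r_{ij})\Big\rangle\le CN .
\label{eq:apriori}
\end{equation}

Let $e(n)$ be the ground state energy per volume in the thermodynamic limit. It is a convex function \cite{ruelle}. We call $n>0$ {\it regular} if, for some $\mu$ and some $\gamma'>0$,
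\begin{equation}
e(n')-e(n)-\mu(n'-n)\ \ge\
\begin{cases}
0 & \text{for all } n',\\
\gamma'(n'-n)^2 & \text{for } n' \text{ slightly above } n .
\end{cases}
\label{eq:regular}
\end{equation}
This only says that the compressibility is finite. For the potentials just listed it holds at almost every chemical potential for which the density is nonzero. Indeed the pressure $P(\mu)=\sup_n[\mu n-e(n)]$ is finite and convex, so it has a second order Taylor expansion at almost every $\mu$. Legendre transformation then gives Eq.~(\ref{eq:regular}) with $n=P'(\mu)$.

We next deform the ground state. Let $x=({\bf r}_1,\dots,{\bf r}_N)$, and let $X=(X_1,\dots,X_N)$ be a small smooth vector field on configuration space, covariant under permutations. The map $\varphi(x)=x+X(x)$, with Jacobian determinant $J$, defines a unitary operator and an energy cost:
\begin{equation}
(\Phi_X\psi)(\varphi(x))=J^{-1/2}\psi(x),\qquad
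\Delta E(X)=(\Phi_X\psi,H\Phi_X\psi)-E_0 .
\end{equation}
To a displacement ${\bf u}({\bf r})$ of the fluid we associate the field
\begin{equation}
X_i[{\bf u}]={\bf u}({\bf r}_i)+b_i\,\nabla{\bf u}({\bf r}_i).
\label{eq:backflow}
\end{equation}
The second term is the backflow. Here $b_i$ is a linear map from $3\times3$ matrices to vectors. It is given by a fixed symmetric function $b$ of the relative positions of the neighbours of atom $i$ within a distance $r_b$. We require $b_i$ to be smooth in all coordinates, with bounded derivatives, and to vanish when there are more than $n_b$ such neighbours. The numbers $r_b$ and $n_b$ are arbitrary but independent of $L$. Equation (\ref{eq:backflow}) is a many-body version of the idea of Feynman and Cohen \cite{fc}.

Let $Q_b({\bf u})\ge0$ be the coefficient of $t^2$ in $\Delta E(tX[{\bf u}])$. This is a translation invariant quadratic form. For a gradient field with Fourier coefficients ${\bf u}_{\bf k}$ it therefore reads
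\begin{equation}
Q_b({\bf u})=\frac N2\sum_{\bf k}\Omega_b^2({\bf k})\,|{\bf u}_{\bf k}|^2 .
\label{eq:omega}
\end{equation}
The {\it relaxed sound velocity} is
\begin{equation}
c=\inf_b c_b,\qquad
c_b=\lim_{k_0\to0}\ \limsup_{L\to\infty}\ \sup_{0<k\le k_0}\frac{\Omega_b({\bf k})}{k}.
\label{eq:c}
\end{equation}
Each $c_b$ is finite, by Eq.~(\ref{eq:omegabound}) below.

\medskip
\noindent{\bf Theorem.} {\it At every regular density,}
\begin{equation}
\liminf_{T\to0}\ \liminf_{L\to\infty}\ \frac{E_0-F}{L^3\,T^4}\ \ge\ \frac{\pi^2}{90\,c^3}.
\label{eq:main}
\end{equation}
{\it If $c=0$, the left-hand side is infinite.}

\section{Dilute gases, dense fluids and sum rules}
\label{sec:sumrules}

This section explains the meaning of $c$ and is not used in the proof. Let $\rho_{\bf k}=\sqrt2\sum_i\sin({\bf k}\cdot{\bf r}_i)$ and ${\cal M}_p=(\rho_{\bf k}\psi,(H-E_0)^p\rho_{\bf k}\psi)$, so that ${\cal M}_1=Nk^2/2$.

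Without backflow one recovers the cubic sum rule \cite{puff}. For ${\bf k}$ along $z$,
\begin{equation}
\Omega_0^2=\frac{{\cal M}_3}{{\cal M}_1}
=\frac{k^4}{4}+3k^2\langle p_z^2\rangle+n\int d{\bf r}\,g({\bf r})(1-\cos kz)\,\partial_z^2w ,
\end{equation}
where $g$ is the pair distribution and $p_z$ the momentum of one atom. The theorem thus holds in particular with the explicit velocity
\begin{equation}
c_0^2=\limsup_{L\to\infty}\ \max_{\hat z}\Big[3\langle p_z^2\rangle+\frac n2\int d{\bf r}\,g({\bf r})\,z^2\partial_z^2w\Big].
\end{equation}
For an uncorrelated gas, with $g=1$ and $\langle p_z^2\rangle=0$, this is the mean-field value $c_0^2=n\int w$. With a strong core, however, $c_0$ also contains the cost of squeezing the correlation hole around each atom. A slow sound wave does not pay this cost, and the role of $b$ is to remove it.

To see how far the relaxation can go, let $\delta\psi$ be the first order change of $\psi$ for ${\bf u}=\sqrt2\,\hat{\bf k}\cos({\bf k}\cdot{\bf r})$. By translation invariance the backflow does not affect the induced density wave, so $2(\rho_{\bf k}\psi,\delta\psi)=Nk$ for every $b$. The Schwarz inequality gives
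\begin{equation}
\Omega_b^2\ \ge\ {\cal M}_1/{\cal M}_{-1}.
\label{eq:static}
\end{equation}
The right-hand side is fixed by the static response, which for small $k$ determines the physical sound velocity of the fluid. Equality requires $\delta\psi\propto(H-E_0)^{-1}\rho_{\bf k}\psi$, and this can be reached if $X$ is an unrestricted field on configuration space.

Thus Eq.~(\ref{eq:c}) is the variational principle for the static response, restricted to rearrangements whose range is arbitrarily large but small compared with the wavelength. In a superfluid we expect this restriction to be harmless, so that $c^2=n\,e''(n)$. We do not prove this identity.

\section{Phonons in the exact many-body problem}
\label{sec:proof}

We shall use the Gibbs principle $F\le{\rm Tr}\,H\rho-TS(\rho)$. The trial state $\rho$ is the exact ground state with random sound waves imprinted on it. Its energy follows from Eq.~(\ref{eq:omega}). The difficulty is its entropy, because density fluctuations in $\psi$ are not known to be Gaussian, or to be independent in distant regions.

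Throughout, $\ell$ is a large length and $L\to\infty$ is taken first. Constants $C$ do not depend on $\ell$ or $L$.

\subsection{Ground state}

Besides Eq.~(\ref{eq:apriori}), we only need to know that $\psi$ is uniform on large scales.

\medskip
\noindent{\bf Lemma 1.} {\it If $n$ is regular and $\phi$ is smooth with compact support, then}
\begin{equation}
\limsup_{L\to\infty}\Big\langle\Big|\ell^{-3}\sum_i\phi({\bf r}_i/\ell)-n\int\phi\,\Big|\Big\rangle\le C\ell^{-1/8}.
\end{equation}

{\it Proof.} Divide the box into cells of side $\lambda\simeq\ell^{1/2}$. Take a smooth partition of unity $\sum_\nu\zeta_\nu^2=1$, made of translates of one function, where $\zeta_\nu$ falls from $1$ to $0$ within a distance $\lambda^{1/2}$ of the faces of cell $\nu$. Split $\psi$ into the pieces $\psi\prod_i\zeta_{\nu_i}({\bf r}_i)$. This gives atom $i$ the label $\nu$ with probability $\zeta_\nu^2({\bf r}_i)$. Let $N_\nu$ be the number of atoms with label $\nu$.

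By the IMS localization formula, the total energy of the pieces is $E_0+O(N/\lambda)$. Keep only the direct interactions between atoms with the same label. By translation invariance, a term $w(r)$ is dropped with probability at most $C(r+\lambda^{1/2})/\lambda$. By Eq.~(\ref{eq:apriori}), the resulting error is $O(N\lambda^{-1/2})$.

Each cell is now a system with hard walls. Fill space with copies of it, separated by corridors of width $r_0$. The copies do not repel each other, and Bose symmetry can be ignored in ground state energies. Hence the energy of the cell is at least $v\,e(\xi)$, where
\[
v=(\lambda+2\lambda^{1/2}+r_0)^3,\qquad \xi=N_\nu/v .
\]
A hard-wall trial state in a cube of side $L-r_0$ likewise gives $\limsup E_0/L^3\le e(n)$. Writing $\mathbb E$ for the average over positions and labels, we obtain for large $L$
\[
\mathbb E\,e(\xi)\le e(n)+C\lambda^{-1/2},\qquad
\mathbb E\,\xi=n+O(\lambda^{-1/2}).
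\]
By Eq.~(\ref{eq:regular}) and convexity, $e(\xi)-e(n)-\mu(\xi-n)$ is at least a constant times $\min[(\xi-n)_+^2,(\xi-n)_+]$. Therefore $\mathbb E(\xi-n)_+\le C\lambda^{-1/4}$. The value of $\mathbb E\,\xi$ then gives $\mathbb E|\xi-n|\le C\lambda^{-1/4}$. Since $\phi({\bf r}/\ell)$ varies by $O(\lambda/\ell)$ over a cell, summing over cells proves the lemma. \hfill$\square$

\subsection{Deformations}

Let $\partial X$ be the $3N\times3N$ Jacobian matrix of $X$. We say that $X$ has {\it size} $\epsilon$ if the following holds at every configuration. Every row sum and every column sum of the moduli of the entries of $\partial X$ is at most $\epsilon$. For each coordinate $x_a$, the sum of the moduli of all entries of $\partial_a\partial X$ is at most $\epsilon$.

For small $\epsilon$ the map $\varphi$ is then a diffeomorphism. By the chain rule, the composition of two such maps has a field of size $C\epsilon$. We say that $X$ {\it lives in} a cube if it moves only the atoms in that cube, depends only on them, and keeps them inside.

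The field $X[{\bf u}]$ has size $C\max_{1\le k\le3}\sup|\nabla^k{\bf u}|$, however the atoms are crowded. In fact each $b_i$ involves at most $n_b+1$ atoms. Conversely, the ball of radius $r_b$ about atom $j$ is covered by a fixed number of sets of diameter less than $r_b$. Each of these contains at most $n_b+1$ atoms $i$ with $b_i\neq0$. So atom $j$ enters only a bounded number of the $b_i$.

\medskip
\noindent{\bf Lemma 2.} {\it Let $X$ and $X'$ have sufficiently small size $\epsilon$.}

(a) {\it For $|t|\le1$ and $k=1,2,3$, one has $|\partial_t^k\Delta E(tX)|\le C\epsilon^kN$. If $X$ lives in a cube of side $\ell$, then $N$ can be replaced by $\ell^3$.}

(b) {\it If both fields live in the same cube of side $\ell$, and $|X_i-X_i'|\le d$ for all $i$, then}
\begin{equation}
\|\Phi_X\psi-\Phi_{X'}\psi\|^2\le C\,d\,\epsilon^{1/2}\ell^3 .
\label{eq:overlap}
\end{equation}

{\it Proof.} (a) A change of variables gives
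\[
E_0+\Delta E(tX)=\frac12\int\Big|(1+t\,\partial X)^{-{\sf T}}\Big(\nabla\psi-\frac{\psi}{2}\nabla\ln J_t\Big)\Big|^2
+\Big\langle\sum_{i<j}w\big(|{\bf r}_{ij}+tX_i-tX_j|\big)\Big\rangle .
\]
The operator norm of $\partial X$ is at most $\epsilon$. The quantity
\[
\partial_a\ln J_t=t\,{\rm tr}\,[(1+t\,\partial X)^{-1}\partial_a\partial X]
\]
is $O(\epsilon)$, and its $k$th derivative in $t$ is $O(\epsilon^k)$. Moreover $X_j$ is obtained from $X_i$ by exchanging ${\bf r}_i$ and ${\bf r}_j$, so that $|X_i-X_j|\le C\epsilon\,r_{ij}$. The $k$th derivative of each pair term is thus at most $C\epsilon^k\bar w(r_{ij})$. The bound now follows from Eq.~(\ref{eq:apriori}). If $X$ lives in a cube, only terms involving atoms of that cube depend on $t$, and translation invariance gives the factor $\ell^3$.

(b) Let $\psi_t$ be the state deformed by $(1-t)X+tX'$. It obeys
\[
\partial_t\psi_t=-v\cdot\nabla\psi_t-\tfrac12(\nabla\cdot v)\psi_t ,
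\]
where $|v|^2$ is at most $d^2$ times the number of atoms in the cube. This number has mean $n\ell^3$ in every $\psi_t$. Put $\tilde\nabla\psi_t=\psi\nabla(\psi_t/\psi)$. The ground state representation and part (a) give
\[
\tfrac12\|\tilde\nabla\psi_t\|^2=(\psi_t,(H-E_0)\psi_t)\le C\epsilon\ell^3 .
\]
Integrating by parts,
\[
\Big|\frac{d}{dt}(\psi_0,\psi_t)\Big|
=\frac12\Big|\int v\cdot(\psi_t\tilde\nabla\psi_0-\psi_0\tilde\nabla\psi_t)\Big|
\le C\,d\,\ell^{3/2}(\epsilon\ell^3)^{1/2}.
\]
Since $\|\psi_1-\psi_0\|^2=2-2(\psi_0,\psi_1)$, this proves Eq.~(\ref{eq:overlap}). \hfill$\square$

\medskip
The function $\Delta E(tX)$ is minimal at $t=0$. For a field $X[{\bf u}]$ of size $\epsilon$, part (a) therefore yields
\begin{equation}
\Delta E(X[{\bf u}])=Q_b({\bf u})+O(\epsilon^3N),\qquad
\Omega_b({\bf k})\le C(k+k^3).
\label{eq:omegabound}
\end{equation}

\subsection{Excitations}

Fix a backflow $b$ and a number $c'>c_b$. Fix also $M$ real smooth functions $f_m$, compactly supported inside the unit cube, with
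\begin{equation}
\int\nabla f_m\cdot\nabla f_{m'}=\delta_{mm'},\qquad
\kappa_m^2=\int(\nabla^2f_m)^2 .
\label{eq:modes}
\end{equation}
In a cube of side $\ell$ define phases, displacements and frequencies by
\begin{equation}
\theta_m=\frac1\ell\Big(\frac{c'\kappa_m}{n}\Big)^{1/2}f_m({\bf r}/\ell),\qquad
{\bf u}_m=\frac{(\nabla f_m)({\bf r}/\ell)}{\ell\,(nc'\kappa_m)^{1/2}},\qquad
\omega_m=\frac{c'\kappa_m}{\ell}.
\end{equation}
They satisfy
\begin{equation}
n\int{\bf u}_m\cdot\nabla\theta_{m'}=\delta_{mm'},\qquad
n\int|\nabla\theta_m|^2=nc'^2\int(\nabla\cdot{\bf u}_m)^2=\omega_m .
\label{eq:norm}
\end{equation}

Let $Y_m=\sum_i\theta_m({\bf r}_i)$. For $\alpha=(q,p)\in\mathbb R^{2M}$ put
\begin{equation}
U(\alpha)=e^{ip\cdot Y}\,\Phi_{X_q},\qquad X_q=X\Big[\sum_m q_m{\bf u}_m\Big].
\end{equation}
We use this operator for $|\alpha|\le2R$, where $R=\ell^{1/32}$. For large $\ell$ the field $X_q$ lives in the cube. It has size $\epsilon=CR\ell^{-2}$ and moves each atom by at most $CR/\ell$.

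On the ground state, these operators nearly obey the Weyl relations of $M$ oscillators.

\medskip
\noindent{\bf Lemma 3.} {\it For $\alpha=(q,p)$ and $\alpha'=(q',p')$ of modulus at most $R$,}
\begin{equation}
\|U(\alpha')U(\alpha)\psi-e^{-ip\cdot q'}U(\alpha'+\alpha)\psi\|\le C/R .
\label{eq:weyl}
\end{equation}
{\it For moduli at most $2R$,}
\begin{equation}
\|U(\alpha)\psi-U(\alpha')\psi\|^2\le C\ell^2|\alpha-\alpha'| .
\label{eq:holder}
\end{equation}

{\it Proof.} Let $\varphi$ and $\varphi'$ be the maps belonging to $q$ and $q'$. The field of $\varphi'\circ\varphi$ is $X_q+X_{q'}\circ\varphi$. For each atom it differs from $X_{q+q'}$ by at most $d=CR^2\ell^{-3}$. By Eq.~(\ref{eq:overlap}),
\begin{equation}
\|\Phi_{X_{q'}}\Phi_{X_q}\psi-\Phi_{X_{q+q'}}\psi\|^2\le CR^{5/2}/\ell\le C/R^2 .
\label{eq:compose}
\end{equation}

Next, $\varphi$ displaces an atom of the cube by $\sum_m q_m{\bf u}_m+O(R\ell^{-2})$. By Taylor's formula, the value of $\theta_{m'}$ at this atom changes by $\sum_m q_m{\bf u}_m\cdot\nabla\theta_{m'}+O(R\ell^{-4})$. Lemma 1 and Eq.~(\ref{eq:norm}) give
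\[
\langle|Y\circ\varphi-Y-q|\rangle\le CR\,\ell^{-1/8}.
\]
The same holds for $\varphi'\circ\varphi$, with $q+q'$ in place of $q$. Using $|e^{iz}-1|^2\le2|z|$, we find
\begin{align*}
\|\Phi_{X_{q'}}e^{ip\cdot Y}\Phi_{X_q}\psi-e^{ip\cdot(Y-q')}\Phi_{X_{q'}}\Phi_{X_q}\psi\|^2
&\le2|p|\,\langle|Y\circ\varphi'\circ\varphi-Y\circ\varphi-q'|\rangle\\
&\le CR^2\ell^{-1/8}=C/R^2 .
\end{align*}
Together with Eq.~(\ref{eq:compose}), this proves Eq.~(\ref{eq:weyl}).

For Eq.~(\ref{eq:holder}), change $q$ using Eq.~(\ref{eq:overlap}) with $d=C|q-q'|/\ell$. Then change $p$, using that the mean of $|Y|$ is at most $C\ell^2$ in all these states. \hfill$\square$

\medskip
The backflow has entered Lemma 3 only through the error terms. It can thus lower the energy of a mode by a finite fraction without changing its commutation rules.

We can now define the trial state. Place $B=\lfloor L/\ell\rfloor^3$ disjoint cubes in the box. The operators $U_j$ of different cubes commute. Fix numbers $\nu_m>0$, and let $P_\nu(\alpha)$ be the Gaussian density under which all $q_m$ and $p_m$ are independent, centered, and of variance $\nu_m$. Draw $\alpha_1,\dots,\alpha_B$ independently from $P_\nu$. Let $\bar\alpha$ be the radial projection of $\alpha$ onto the ball of radius $R$, and put
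\begin{equation}
\rho=\mathbb E\,|\psi_\alpha\rangle\langle\psi_\alpha|,\qquad
\psi_\alpha=\prod_{j=1}^BU_j(\bar\alpha_j)\,\psi .
\end{equation}

Each $\psi_\alpha$ has the form $e^{i\sum_i\theta({\bf r}_i)}\Phi_{X[{\bf u}]}\psi$, where $\theta$ and ${\bf u}$ are sums over cubes and modes. Since $\Phi_X\psi$ is real, its energy above $E_0$ is
\[
\Delta E(X[{\bf u}])+\frac12\Big\langle\sum_i|\nabla\theta({\bf r}_i+X_i)|^2\Big\rangle
=Q_b({\bf u})+\frac n2\int|\nabla\theta|^2+O(R^3\ell^{-6}N).
\]
On averaging, the cross terms vanish by symmetry, and the second moments are at most $\nu_m$.

Choose $k_0$ so that $\Omega_b\le c'k$ for $k\le k_0$ and large $L$. For $k>k_0$ we have $\Omega_b\le Ck^3$ by Eq.~(\ref{eq:omegabound}). Hence
\[
Q_b({\bf u}_m)\le\frac{\omega_m}{2}+C\int|\nabla^3{\bf u}_m|^2=\frac{\omega_m}{2}+O(\ell^{-5}),
\]
and we conclude that
\begin{equation}
{\rm Tr}\,H\rho\le E_0+B\Big[\sum_m\omega_m\nu_m+CR^3\ell^{-3}\Big].
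\label{eq:energy}
\end{equation}

\subsection{Entropy}

Let $\sigma(\nu)=(\nu+1)\ln(\nu+1)-\nu\ln\nu$ be the entropy of a thermal oscillator with $\nu$ quanta. We need two results of quantum information theory.

(i) Consider finitely many exact oscillators. Displace the position and momentum of the $m$th one by independent centered Gaussian amounts of variance $\nu_m\ge0$. Then, for {\it every} initial state, the final entropy is at least $\sum_m\sigma(\nu_m)$. This is a case of the Gaussian optimizer theorem \cite{ghg}, in the form of Theorem 1 of Ref.~\cite{ghm}. An arbitrary spectator system is allowed, since it can be represented by one more oscillator with $\nu=0$.

(ii) Let $h$ be a Hamiltonian on a system $A$, with lowest eigenvalue zero and ${\rm Tr}\,e^{-\beta h}<\infty$ for all $\beta>0$. Let $s(E)$ be its Gibbs entropy at mean energy $E$. Take two states of a composite system $AA'$, both with $\langle h\rangle\le E$, whose trace distance is at most $\eta\le1/2$. Their conditional entropies $S(A|A')=S(AA')-S(A')$ then differ by at most
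\begin{equation}
C\eta\,\big[\,s(2E/\eta)+\ln(1/\eta)\,\big],
\label{eq:winter}
\end{equation}
with an absolute constant, whatever $A'$ is. This is Winter's continuity bound (Sec.~IV of Ref.~\cite{winter}, with $\epsilon=\eta$ and $\epsilon'=2\eta$).

\medskip
\noindent{\bf Lemma 4.} {\it The trial state satisfies}
\begin{equation}
S(\rho)\ge B\Big[\sum_m\sigma(\nu_m)-C\,\frac{\ln\ell}{R}\Big].
\label{eq:entropy}
\end{equation}

{\it Proof.} We first turn the approximate oscillators of one cube into exact ones. We do so by averaging over phase space, a device borrowed from the theory of approximate group representations \cite{gowers}.

Let $\chi(\alpha')=R^{-M}\chi_1(\alpha'/R)$, where $\chi_1$ is smooth, normalized in $L^2$, and supported in the unit ball. Let ${\cal H}$ be the Hilbert space of the fluid. Define an isometry $G:{\cal H}\to L^2(\mathbb R^{2M})\otimes{\cal H}$, and unitary operators $D(\alpha)$ on the first factor, by
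\[
(G\phi)(\alpha')=\chi(\alpha')\,U(\alpha')\phi,\qquad
(D(\alpha)\Psi)(\alpha')=e^{-ip\cdot q'}\,\Psi(\alpha'+\alpha).
\]
One has $D(\alpha)=e^{ip\cdot\hat q}\,e^{-iq\cdot\hat p}$, with $\hat q=-q'-i\partial_{p'}$ and $\hat p=i\partial_{q'}$. Since $[\hat q_m,\hat p_{m'}]=i\delta_{mm'}$, these are the displacement operators of $M$ exact oscillators.

For $|\alpha|\le R$, Eq.~(\ref{eq:weyl}) and the bound $\|\chi(\cdot+\alpha)-\chi\|\le C|\alpha|/R$ give
\begin{equation}
\|G\,U(\bar\alpha)\psi-D(\alpha)\,G\psi\|\le C(1+|\alpha|)/R .
\label{eq:intertwine}
\end{equation}
For $|\alpha|>R$ this inequality is trivial.

The error (\ref{eq:intertwine}) cannot simply be summed over the $B$ cubes, because $B\to\infty$. Instead we replace one cube at a time and follow the entropy, as in Ref.~\cite{leung}. Give each cube a register $A_j=L^2(\mathbb R^{2M})$ which records $\alpha_j$, and define two isometries
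\[
(V_j\phi)(\alpha)=\sqrt{P_\nu(\alpha)}\;G_jU_j(\bar\alpha)\phi,\qquad
(V_j'\phi)(\alpha)=\sqrt{P_\nu(\alpha)}\;D_j(\alpha)G_j\phi .
\]
They act on ${\cal H}$ only through $U_j$, so those of different cubes commute. Let $S_j$ be the entropy of $A_1\cdots A_B$ in the pure state
\[
\Psi_j=V_1'\cdots V_j'\,V_{j+1}\cdots V_B\,\psi .
\]

Complementary parts of a pure state have equal entropies. Thus $S_0=S(\rho)$. In the same way, $S_B$ is the entropy obtained by applying exact Gaussian displacements to $G_1\cdots G_B\psi$. By (i),
\begin{equation}
S_B\ge B\sum_m\sigma(\nu_m),
\label{eq:ideal}
\end{equation}
however strongly the cubes are entangled.

It remains to compare $\Psi_{j-1}$ with $\Psi_j$. Applying the isometry of cube $j$ last shows that the other registers are in the same state in both. Therefore $S_j-S_{j-1}$ is the change in the entropy of $A_j$ conditioned on the other registers. Applying that isometry first shows two further facts. By Eq.~(\ref{eq:intertwine}),
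\[
\|\Psi_j-\Psi_{j-1}\|=\|(V_j'-V_j)\psi\|\le C/R .
\]
Also, the state of $A_j$ is the one it has in $V_j\psi$ or in $V_j'\psi$.

On $A_j$ take $h=|\alpha|^2+(-\nabla_\alpha^2)^{1/4}$, minus its lowest eigenvalue. Its number of levels grows as a power of the energy, so $s(E)\le C\ln(2+E)$. In a vector $\Psi(\alpha)$, the mean of the fractional Laplacian is a constant times
\[
\int d\alpha\,d\alpha'\ \frac{\|\Psi(\alpha)-\Psi(\alpha')\|^2}{|\alpha-\alpha'|^{2M+1/2}} .
\]
By Eq.~(\ref{eq:holder}), the unit vectors $GU(\bar\alpha)\psi$ and $D(\alpha)G\psi$ both have squared increments at most $C(\ell^2+|\alpha|)|\alpha-\alpha'|$ when $|\alpha-\alpha'|\le1$. Including the smooth factor $\sqrt{P_\nu}$, we get $\langle h\rangle\le C\ell^2$ in both states. In particular all $S_j$ are finite.

Equation (\ref{eq:winter}), with $\eta=C/R$, now gives $|S_j-S_{j-1}|\le C(\ln\ell)/R$. Summing over $j$ and using Eq.~(\ref{eq:ideal}) proves the lemma. \hfill$\square$

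\subsection{Temperature}

We now prove the theorem. Fix $\tau>0$ and choose
\[
\ell=c'\tau/T,\qquad \nu_m=(e^{\kappa_m/\tau}-1)^{-1}.
\]
Then $\omega_m/T=\kappa_m/\tau$ and $\nu_m$ do not depend on $T$, while $\ell\to\infty$ as $T\to0$. Inserting Eqs.~(\ref{eq:energy}) and (\ref{eq:entropy}) into the Gibbs principle gives
\[
\frac{E_0-F}{BT}\ge-\sum_{m=1}^M\ln(1-e^{-\kappa_m/\tau})-C\Big(\frac{\ln\ell}{R}+\frac{R^3}{\ell^2}\Big).
\]
The last term vanishes as $T\to0$. Since $B/L^3\to\ell^{-3}$, the left-hand side of Eq.~(\ref{eq:main}) is at least
\begin{equation}
-\frac{1}{(c'\tau)^3}\sum_{m=1}^M\ln(1-e^{-\kappa_m/\tau}).
\label{eq:sum}
\end{equation}

The quadratic forms in Eq.~(\ref{eq:modes}) are those of the buckling problem $\nabla^4f=-\kappa^2\nabla^2f$ in the clamped unit cube. Smooth functions of compact support are dense in its form domain. We can therefore take the $\kappa_m^2$ arbitrarily close to its first $M$ eigenvalues. These obey Weyl's law: the number of $\kappa_m$ below $\kappa$ is asymptotic to $\kappa^3/6\pi^2$ \cite{buckling}.

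Letting $M\to\infty$ and then $\tau\to\infty$, expression (\ref{eq:sum}) tends to
\[
-\frac{1}{2\pi^2c'^3}\int_0^\infty dk\,k^2\ln(1-e^{-k})=\frac{\pi^2}{90\,c'^3}.
\]
Finally we let $c'\to c_b$ and take the infimum over $b$. This proves Eq.~(\ref{eq:main}). \hfill$\square$

\medskip
The bound also applies to a large confined sample. Average $\rho$ over translations, which preserves its energy and does not lower its entropy. Take a smooth function $\zeta$, supported in a cube of side $L+2L^{1/2}$, whose squared periodic translates sum to one. Multiplication by $\prod_i\zeta({\bf r}_i)$ maps periodic wave functions isometrically into that cube with hard walls, so the entropy is unchanged. The state $\rho$ has energy $O(N)$ and hence obeys the bound (\ref{eq:apriori}). As in Lemma 1, its energy therefore rises by at most $O(NL^{-1/2})$.

Consider in particular a self-bound system whose saturation density $n_0$ is regular, and let $a_v=e(n_0)/n_0$ be the volume coefficient of the liquid drop formula. In any container holding such a cube, and in ordinary units,
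\begin{equation}
\limsup_{N\to\infty}\frac FN\le a_v-\frac{\pi^2}{90}\,\frac{(k_BT)^4}{n_0(\hbar c')^3}
\end{equation}
for every $c'>c$ and all sufficiently small $T$.

\section{Conclusions}

We have shown that a Bose fluid with finite compressibility has, in the thermodynamic sense, at least as many low-lying states as Landau's phonon gas. A single argument covers the dilute gas and the dense Lennard-Jones liquid. The bound has the coefficient $\pi^2/90$, and its velocity is optimized over all finite-range backflows. Every trial backflow thus converts ground state correlation functions into a rigorous thermodynamic bound.

We have not proved that the relaxed velocity equals the one given by the compressibility, although Sec.~\ref{sec:sumrules} explains why this is expected in a superfluid. Nor have we proved the reverse of Eq.~(\ref{eq:main}). That would need further input, since our hypotheses also allow crystals, where transverse phonons should add to the free energy. Strictly hard cores are not covered. The surface contribution of ripplons, which dominates in small droplets, is also beyond the present bulk result.

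\end{document}
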